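\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fre}{\mathfrak e}
\newcommand{\cl}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{-\Delta_{\delta,\alpha}}
\newcommand{\Hb}{-\Delta_{\delta',\beta}}
\newcommand{\sess}{\sigma_{\rm ess}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[$\delta$ and $\delta'$-interactions and local chromatic numbers]
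{Schr\"odinger operators with $\delta$ and $\delta'$-interactions
and local chromatic numbers of Lipschitz partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare Schr\"odinger operators with attractive $\delta$ and $\delta'$-interactions of
strengths $\alpha$ and $\beta$ on the boundary of a Lipschitz partition of $\dR^d$.
Behrndt, Exner and Lotoreichik obtained an operator inequality between them under a bound on
$\alpha\beta$ in terms of the chromatic number of the whole partition. We show that it suffices
to colour the partition inside balls of radius $R\|\beta\|_\infty$, with $R$ independent of the
partition. For strong interactions this gives the inequality for $\alpha\beta\le 3-\eps$ in the
plane and for $\alpha\beta\le 8/3-\eps$ on compact polyhedral boundaries in space, whatever the
chromatic number. For planar partitions and arbitrary strengths with $\alpha\beta\le3-\eps$ the
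eigenvalues are ordered up to a shift of the index which is at most linear in the number of
domains. Both the threshold $3$ and the linear growth are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators with $\delta$-interactions on curves and surfaces are much better
understood than their more singular $\delta'$-counterparts, and inequalities between the two
classes are a basic tool for studying the latter. Such an inequality was found by Behrndt, Exner
and Lotoreichik \cite{BEL}. For a single hypersurface it was later made strict on the level of
eigenvalues \cite{LR} and extended to generalized interactions \cite{ER}. For
$\delta'$-interactions on star graphs see \cite{PV} and the recent paper \cite{E}, where the
inequality is applied to stars with an even number of leads.

Let $\cP=\{\Omega_k\}_{k=1}^n$ be a partition of $\dR^d$, $d\ge2$, into Lipschitz domains with
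boundary $\Sigma=\bigcup_k\partial\Omega_k$, and let $\alpha,\beta^{-1}\in L^\infty(\Sigma)$ be
non-negative. The operators $\Ha$ and $\Hb$ in $L^2(\dR^d)$ are associated with the closed
semibounded forms
\begin{align*}
\fra_{\delta,\alpha}[u]&=\|\nabla u\|^2-\int_\Sigma\alpha|u|^2\,d\sigma,
&\dom\fra_{\delta,\alpha}&=H^1(\dR^d),\\
\fra_{\delta',\beta}[f]&=\|\nabla f\|^2-\int_\Sigma\beta^{-1}|[f]|^2\,d\sigma,
&\dom\fra_{\delta',\beta}&=\bigoplus_{k=1}^nH^1(\Omega_k);
\end{align*}
see \cite[Proposition 3.1]{BEL}. Here $[f]$ is the jump of $f$ across $\Sigma$, and gradients are
taken in each $\Omega_k$ separately. The $\delta'$-interaction is strong when $\beta$ is small.
According to \cite[Theorem 3.6]{BEL}, if $\chi$ is the chromatic number of $\cP$ and
\begin{equation}\label{old}
\alpha\beta\le4\sin^2(\pi/\chi),
\end{equation}
then there is a unitary operator $U$ such that
\begin{equation}\label{ineq}
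U^{-1}(\Hb)U\le\Ha .
\end{equation}

Condition \eqref{old} is global: a small cluster of mutually neighbouring domains restricts
$\alpha\beta$ on all of $\Sigma$. Our main result, Theorem~\ref{thm:main}, replaces it by a local
one. For every $\eps>0$ there is a number $R$, depending only on $d$ and $\eps$, such that for
bounded $\beta$ the inequality \eqref{ineq} holds whenever
\begin{equation}\label{new}
\alpha(x)\beta(x)\le(1-\eps)\,\frac{2\chi(x)}{\chi(x)-1}\qquad\text{for a.e. }x\in\Sigma,
\end{equation}
where $\chi(x)$ is the chromatic number of the partition induced in the ball
$B(x,R\|\beta\|_\infty)$. No quantitative information about $\cP$, such as Lipschitz constants,
surface density or the number of domains, enters $R$. One always has $\chi(x)\le\chi$ and
$2\chi/(\chi-1)\ge4\sin^2(\pi/\chi)$, but the point of \eqref{new} is that $\chi$ itself has
disappeared. For a planar partition and small $\beta$ the product $\alpha\beta$ may be close to
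$4$ away from the junctions, where three or more domains meet, and close to $3$ near them; the
bound which \eqref{old} gives for all planar partitions is $2$. For compact polyhedral boundaries
in $\dR^3$ and small $\beta$ it may be close to $8/3$, although $\chi$ can be arbitrarily large.

In the plane we can also drop the restriction on $\beta$, at the price of a controlled number of
eigenvalues. Let $g\ge3$ be the smallest odd length of a cycle of neighbouring domains. We prove
in Theorem~\ref{thm:plane} that $\alpha\beta\le(1-\eps)\,4\cos^2(\pi/2g)$, and in particular
$\alpha\beta\le3(1-\eps)$, implies
\begin{equation}\label{shift}
\lambda_k(\Hb)\le\lambda_{k+m}(\Ha),\qquad k\in\dN,
\end{equation}
with $m\le Cn\eps^{-2}$ and an absolute constant $C$. For constant strengths and compact $\Sigma$
the whole range $\alpha\beta\le4(1-\eps)$ is covered, with a shift $m$ that depends only on $\cP$
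and $\eps$ (Theorem~\ref{thm:const}). Examples show that the thresholds $4\cos^2(\pi/2g)$ and $4$
cannot be raised and that $m$ must in general grow linearly with $n$. We do not know whether the
borderline value $\eps=0$ is admissible in these results, and our proof gives no explicit value
for $R$.

As in \cite{BEL}, trial functions for $\Hb$ are built from those for $\Ha$ and a colouring. We use
vector colourings in the sense of Karger, Motwani and Sudan \cite{KMS} and turn them into unitary
matrices by Clifford multiplication, a device familiar from Tsirelson's work \cite{T}. Matrix-valued
colourings were used to count eigenvalues of graphs in \cite{EW}. The main difficulty is that the
local colourings do not match, and that gluing them costs kinetic energy. We control this cost
uniformly in $\cP$ by Lemma~\ref{lem:approx}, whose proof adapts compactness arguments from free
discontinuity problems \cite{A,BG,DCL}.

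Section~\ref{sec2} collects the tools. Section~\ref{sec3} contains the main theorem, its
consequences in dimensions two and three, and the example of a star graph, for which the
estimates are carried out in the appendix. The inequality \eqref{shift} is the subject of
Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Ordering of self-adjoint operators}
For semibounded self-adjoint operators $A,B$ with forms $\fra,\mathfrak b$ we write $A\le B$ if
$\dom\mathfrak b\subset\dom\fra$ and $\fra[u]\le\mathfrak b[u]$ on $\dom\mathfrak b$. The rank of
the spectral projection of $A$ for an interval $I$ is denoted by $N_AI$. The min-max values
$\lambda_k(A)$ are the eigenvalues below the essential spectrum, continued by $\min\sess(A)$ if
there are only finitely many. Thus $\lambda_k(A)<\mu$ if and only if $N_A(-\infty,\mu)\ge k$.
Both $\Ha$ and $\Hb$ are dominated by the free Laplacian, so their min-max values and the bottoms
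of their essential spectra are non-positive.

Forms are extended to functions with $D$ components by summing over the components. This
multiplies all spectral multiplicities by $D$, which gives the following principle.

\begin{lem}\label{lem:count}
Let $T$ be a linear map from a space of dimension $kD$ into $(\dom\fra)^D$ such that
$\fra[Tu]<\mu\|Tu\|^2$ for all $u\ne0$. Then $N_A(-\infty,\mu)\ge k$.
\end{lem}

The next lemma converts an inequality between counting functions into an operator inequality.

\begin{lem}\label{lem:unitary}
Let $A,B$ be semibounded self-adjoint operators in a separable Hilbert space, let $B$ be unbounded
and let $\tau=\min\sess(A)<\infty$. Assume that for some $\rho>0$
\[
N_B(-\infty,\lambda]\le N_A(-\infty,\lambda-\rho)\qquad\text{for all }\lambda\le\tau .
\]
Then $U^{-1}AU\le B$ for some unitary operator $U$.
\end{lem}

\begin{proof}
The number $p=N_B(-\infty,\tau]$ is finite. Each of these $p$ eigenvalues of $B$ is larger than
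the eigenvalue of $A$ with the same index, and we let $U$ map the corresponding orthonormal
eigenvectors to each other. Let $A_1,B_1$ be the parts of $A,B$ in the orthogonal complements of
these vectors. Then $N_{B_1}(-\infty,\tau]=0$ and $\tau\in\sess(A_1)$.

Put $I_j=(\tau+2^j,\tau+2^{j+1}]$, $j\in\dZ$. Choose orthonormal bases of the spectral subspaces
of $B_1$ for the $I_j$, and label each basis vector $e$ by the left endpoint $x(e)$ of its
interval. Choose orthonormal bases of the spectral subspaces of $A_1$ for $(-\infty,\tau]$ and
the $I_j$, and label each vector $e'$ by the right endpoint $y(e')$. Then
$\operatorname{diag}(x)\le B_1$ and $A_1\le\operatorname{diag}(y)$. Since $x(e)>\tau$, each $e$
satisfies $y(e')\le x(e)$ for infinitely many $e'$. Since $B_1$ is unbounded, each $e'$ satisfies
this for infinitely many $e$. Matching in turn the first unmatched vector of either basis, we
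obtain a bijection $e\mapsto Ue$ between the bases with $y(Ue)\le x(e)$.
\end{proof}

\subsection{Lipschitz partitions and local colourings}
As in \cite{BEL}, a Lipschitz partition is a finite family of disjoint Lipschitz domains
$\Omega_k$ (connected, and Lipschitz in the sense of \cite[VI.3]{St}) whose closures cover
$\dR^d$. Almost every point of $\Sigma$, with respect to the surface measure $\sigma$, lies on the
boundary of exactly two of them. Two domains are neighbouring if their common boundary has
positive measure. We allow $\beta=\infty$, and a condition $\alpha\beta\le c$ always means
$\alpha\le c\beta^{-1}$.

Let $O\subset\dR^d$ be open. Each point of $\partial\Omega_k$ has arbitrarily small
neighbourhoods whose intersection with $\Omega_k$ is connected. Hence a locally constant map on
$O\setminus\Sigma$ extends continuously from $\Omega_k\cap O$ to $\overline\Omega_k\cap O$, and
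its jump is defined, up to sign, a.e. on $\Sigma\cap O$.

\begin{dfn}
A \emph{colouring of $O$ with separation $c$} is a locally constant map $v$ from
$O\setminus\Sigma$ to the unit sphere of some $\dR^r$ such that $|[v]|^2\ge c$ a.e. on
$\Sigma\cap O$. The supremum of all $c\le4$ for which such a colouring exists is denoted by
$\gamma(O)$.
\end{dfn}

Clearly $\gamma(O')\ge\gamma(O)$ if $O'\subset O$. Let $\cG(O)$ be the graph whose vertices are
the components of $O\setminus\Sigma$, two of them being joined if their boundaries share a subset
of $O$ of positive measure. Its chromatic number $\chi(O)\le\chi$ is the \emph{local chromatic
number} of $\cP$ in $O$. If $O$ meets $\Sigma$, then using the vertices of a regular simplex as
colours we get
\begin{equation}\label{simplex}
\gamma(O)\ge\frac{2\chi(O)}{\chi(O)-1}>2 .
\end{equation}

For every $r$ there are Hermitian matrices $\cl_1,\dots,\cl_r$ of size $D=2^r$ with
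$\cl_i\cl_j+\cl_j\cl_i=2\delta_{ij}I$. The matrix $\cl(y)=\sum_iy_i\cl_i$ depends linearly on
$y\in\dR^r$ and satisfies $\cl(y)^2=|y|^2I$, so that
\begin{equation}\label{clifford}
|\cl(y)\xi|=|y|\,|\xi|,\qquad y\in\dR^r,\ \xi\in\dC^D .
\end{equation}

\subsection{Piecewise smooth functions on cubes}
Let $Q$ be an open cube. We call $f\in C^1(Q\setminus\Sigma;\dR)$ \emph{piecewise smooth} if $f$
and $\nabla f$ are bounded and each restriction $f_k=f|_{\Omega_k\cap Q}$ extends continuously to
$\overline\Omega_k\cap Q$. We then set
\[
j_Q(f)=\sum_{k=1}^n\int_{\partial\Omega_k\cap Q}f_k^2\,d\sigma .
\]
The constants in the next two lemmas do not depend on the partition.

\begin{lem}\label{lem:poincare}
If $Q$ has side $t$ and $f$ is piecewise smooth on $Q$ with mean value $f_Q$, then
\[
\|f-f_Q\|^2_{L^2(Q)}\le6d^2\bigl(t^2\|\nabla f\|^2_{L^2(Q)}+t\,j_Q(f)\bigr).
\]
\end{lem}

\begin{proof}
Fix a coordinate direction $i$. By the area formula, almost every segment $I$ crossing $Q$ in this
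direction meets $\Sigma$ in a finite set, and the quantity
$S(I)=\sum_k\sum_{z\in I\cap\partial\Omega_k}f_k(z)^2$ has integral at most $j_Q(f)$ over all such
segments. Let $x,y\in I\setminus\Sigma$. Comparing $f(x)$ and $f(y)$ with the one-sided limits at
the first and the last point of $\Sigma$ between them, if there is any, we find
\[
|f(x)-f(y)|^2\le3t\int_I|\partial_if|^2+6S(I).
\]
If $M_i$ denotes averaging in the $i$-th variable, it follows that
$\|f-M_if\|^2\le3t^2\|\partial_if\|^2+6t\,j_Q(f)$. The $M_i$ are contractions and
$M_1\cdots M_df=f_Q$, whence $\|f-f_Q\|\le\sum_i\|f-M_if\|$.
\end{proof}

The following lemma allows us to make $f$ small in $L^2$ without changing its jump and almost
without increasing its energy. Put $\psi(x)=\prod_{i=1}^d(1-|x_i|)_+$.

\begin{lem}\label{lem:approx}
Let $Q=(-1,1)^d$ and $\eta,K>0$. There is a constant $C=C(d,\eta,K)$ such that for every Lipschitz
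partition and every piecewise smooth $f$ on $Q$ there exists $w\in H^1(Q)$ with
\begin{equation}\label{approx}
\int_Q\psi|\nabla(f-w)|^2+K\int_Q|f-w|^2\le\int_Q(\psi+\eta)|\nabla f|^2+C\,j_Q(f).
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then for each $p\in\dN$ there are a partition and a function $f^p$ for which
\eqref{approx} with $C=p$ fails for all $w$. The number $\eta\|\nabla f^p\|^2+p\,j_Q(f^p)$ is
positive, since otherwise $f^p$ would be constant by Lemma~\ref{lem:poincare} and we could take
$w=f^p$. We normalize this number to be $1$. Then $\|\nabla f^p\|^2\le1/\eta$, $j_Q(f^p)\to0$, and
\begin{equation}\label{contra}
\int_Q\psi|\nabla(f^p-w)|^2+K\int_Q|f^p-w|^2>\int_Q\psi|\nabla f^p|^2+1,\qquad w\in H^1(Q).
\end{equation}

Let $c_p$ be the mean of $f^p$. By Lemma~\ref{lem:poincare} the sequence $f^p-c_p$ is bounded in
$L^2(Q)$. The same lemma, applied to the $N^d$ cubes of a uniform subdivision of $Q$, shows that
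it lies within distance $O(N^{-1/2})$ of a finite dimensional space, for every $N$. So it is
precompact, and along a subsequence
\[
f^p-c_p\to h\ \text{in $L^2(Q)$ and a.e.},\qquad
\nabla f^p\rightharpoonup X\ \text{in }L^2(Q;\dR^d),\qquad c_p\to c\in[-\infty,\infty].
\]
We claim that $h\in H^1(Q)$ and
\begin{equation}\label{limit}
\nabla h=\mathbf 1_{\{h\ne-c\}}X .
\end{equation}
Let $\phi$ be continuous with compact support in $\dR\setminus\{-c\}$ and put
$\Phi(y)=\int_0^y\phi$. There is $\tau>0$ such that $y\mapsto\Phi(y-c_p)$ is constant on
$[-\tau,\tau]$ for all large $p$. Hence $\Phi(f^p-c_p)$ can jump only where one of the two traces
of $f^p$ exceeds $\tau$ in modulus. By the Gauss--Green formula its distributional gradient is the
sum of $\phi(f^p-c_p)\nabla f^p$ and a measure of total variation at most
$2\|\Phi\|_\infty\tau^{-2}j_Q(f^p)$. The first term tends to $\phi(h)X$ in the sense of
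distributions, and the second tends to zero. Thus $\nabla\Phi(h)=\phi(h)X$. Letting $\phi\ge0$
increase to the indicator function of $\dR\setminus\{-c\}$ we obtain \eqref{limit} by dominated
convergence.

By \eqref{limit} we have $X\cdot\nabla h=|\nabla h|^2$. For $w=c_p+h$ the left-hand side of
\eqref{contra} therefore equals $\int_Q\psi|\nabla f^p|^2-\int_Q\psi|\nabla h|^2+o(1)$, which is a
contradiction.
\end{proof}

\section{Schr\"odinger operators with $\delta$ and $\delta'$-interactions and local colourings}
\label{sec3}

Throughout, $\alpha,\beta^{-1}\in L^\infty(\Sigma)$ are non-negative, and for $\kappa\ge0$ we
write $\fre_\kappa[f]=\|\nabla f\|^2+\kappa^2\|f\|^2$.

\subsection{An operator inequality under a local condition}
In view of \eqref{simplex}, the next theorem with $\ell=R\|\beta\|_\infty$ shows that \eqref{new}
implies \eqref{ineq}.

\begin{thm}\label{thm:main}
For $d\ge2$ and $\eps\in(0,1)$ there exists $R=R(d,\eps)>0$ with the following property. Let $\cP$
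be a Lipschitz partition of $\dR^d$ with boundary $\Sigma$, let $\ell>0$, and assume that
\begin{equation}\label{hyp}
\alpha(x)\beta(x)\le(1-\eps)\,\gamma\bigl(B(x,\ell)\bigr)\qquad\text{for a.e. }x\in\Sigma.
\end{equation}
\begin{itemize}
\item[\rm(i)] If $\beta\le\ell/R$, then there is a unitary operator $U$ in $L^2(\dR^d)$ such that
\[
U^{-1}(\Hb)U\le\Ha .
\]
Moreover, $\lambda_k(\Hb)\le\lambda_k(\Ha)-\ell^{-2}$ whenever $\lambda_k(\Ha)<0$.
\item[\rm(ii)] For arbitrary $\beta$ the last inequality holds whenever
$\lambda_k(\Ha)<-R^2/\ell^2$.
\end{itemize}
\end{thm}

\begin{proof}
We shall prove that, if $\kappa\ge0$ and either $\beta\le\ell/R$ or $\kappa\ge R/\ell$, then
\begin{equation}\label{counting}
N_{\Ha}(-\infty,-\kappa^2]\le N_{\Hb}(-\infty,-\kappa^2-\ell^{-2}).
\end{equation}
The eigenvalue inequalities follow at once. Since $\min\sess(\Hb)\le0$ and $\Ha$ is unbounded, the
operator inequality follows from Lemma~\ref{lem:unitary}.

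\medskip\noindent{\bf Step I.} We fix the constants and a trial space. Choose $\eta\in(0,1)$ and
an integer $N\ge2$, depending only on $d$ and $\eps$, such that
\begin{equation}\label{choice}
(1-\eta)(1-N^{-1})^d-\eta\ge(1-\eps)(1+\eta)\Lambda,\qquad\Lambda:=(1+\eta)(1+2^d\eta).
\end{equation}
Put $K=1+2^dd/\eta$. With the constant of Lemma~\ref{lem:approx} let
$C_1=2^{d+1}(1+\eta)\,C(d,\eta,K+K/\eta)$, and set
\[
s=\frac{\ell}{(N+1)\sqrt d},\qquad
R=(N+1)\sqrt d\,\max\bigl\{C_1/\eta,\sqrt{K/\eta}\bigr\}.
\]
Then $\beta\le\ell/R$ implies $C_1/s\le\eta\beta^{-1}$, and $\kappa\ge R/\ell$ implies
$\kappa^2s^2\ge K/\eta$.

Let $k\in\dN$ be at most the left-hand side of \eqref{counting}. A non-zero element $u$ of the
corresponding spectral subspace satisfies $0<\fre_\kappa[u]\le\int_\Sigma\alpha|u|^2\,d\sigma$. By
density there is thus a $k$-dimensional space $L\subset C_0^\infty(\dR^d)$ such that
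\begin{equation}\label{trial}
\fre_\kappa[u]<(1+\eta)\int_\Sigma\alpha|u|^2\,d\sigma,\qquad u\in L\setminus\{0\}.
\end{equation}
Let $Z$ be a compact set containing the supports of all functions in $L$.

\medskip\noindent{\bf Step II.} We average the local colourings. For $p,q\in\dZ^d$ put
\[
Q_q=sq+(-s,s)^d,\qquad\psi_q(x)=\psi(x/s-q),\qquad O_p=sp+(-s,Ns)^d,
\]
and $I(q)=q-\{0,\dots,N-1\}^d$. Then $\sum_q\psi_q=1$, $|\nabla\psi_q|^2\le d/s^2$, and every
point lies in at most $2^d$ of the cubes $Q_q$. Moreover, $\diam O_p=\ell$ and $Q_q\subset O_p$
for $p\in I(q)$. From now on $q$ runs over the finitely many indices for which $Q_q$ meets $Z$,
and $p$ runs over the union of the corresponding sets $I(q)$.

For each $p$ choose a colouring $v^p$ of $O_p$ with separation $(1-\eta)\gamma(O_p)$. We arrange
that the $v^p$ take their values in mutually orthogonal subspaces of one space $\dR^r$, and define
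\[
v_q=N^{-d/2}\sum_{p\in I(q)}v^p\quad\text{on }Q_q\setminus\Sigma,\qquad v=\sum_q\psi_qv_q .
\]
Each $v_q$ is locally constant and of unit length. Let $x\in\Sigma\cap Z$. The indices $q$ with
$\psi_q(x)>0$ lie in a set $q_0+\{0,1\}^d$, so each of the $(N-1)^d$ indices
$p\in q_0-\{0,\dots,N-2\}^d$ belongs to all the corresponding sets $I(q)$. For these $p$ the
component of $[v](x)$ in the $p$-th subspace is $N^{-d/2}[v^p](x)$, and
$x\in O_p\subset B(x,\ell)$. Consequently,
\begin{equation}\label{jump}
|[v](x)|^2\ge(1-\eta)(1-N^{-1})^d\,\gamma\bigl(B(x,\ell)\bigr)\qquad
\text{for a.e. }x\in\Sigma\cap Z .
\end{equation}

Let $\cl$ and $D$ be as in \eqref{clifford} and put $\kappa_1^2=\kappa^2+s^{-2}$. Equip
$(\dom\fra_{\delta',\beta})^D$ with the Hilbert norm $\fre_{\kappa_1}^{1/2}$, and let $P$ be the
orthogonal projection onto the closed subspace $H^1(\dR^d)^D$. Define the linear map
\[
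Tu=(I-P)\bigl(\cl(v)u\bigr),\qquad u\in L^D .
\]
Functions in $H^1(\dR^d)$ have no jump, so by \eqref{clifford}
\begin{equation}\label{Tjump}
|[Tu]|=|[v]|\,|u|\qquad\text{a.e. on }\Sigma.
\end{equation}

\medskip\noindent{\bf Step III.} We show that for $u\in L^D$
\begin{equation}\label{energy}
\fre_{\kappa_1}[Tu]\le\Lambda\,\fre_\kappa[u]+\frac{C_1}{s}\int_\Sigma|u|^2\,d\sigma,
\end{equation}
and that the last term can be omitted if $\kappa^2s^2\ge K/\eta$.

Put $f_q=\cl(v_q)u$ on $Q_q$. By \eqref{clifford} we have $|f_q|=|u|$ and
$|\nabla f_q|=|\nabla u|$. For arbitrary $w_q\in H^1(Q_q)^D$ let $F_q=f_q-w_q$ and
$F=\sum_q\psi_qF_q$. Then $\cl(v)u-F=\sum_q\psi_qw_q\in H^1(\dR^d)^D$, and hence
$\fre_{\kappa_1}[Tu]\le\fre_{\kappa_1}[F]$. The Cauchy--Schwarz inequality gives
$|F|^2\le\sum_q\psi_q|F_q|^2$ and
\[
|\nabla F|^2\le(1+\eta)\sum_q\psi_q|\nabla F_q|^2
+\Bigl(1+\frac1\eta\Bigr)\frac{2^dd}{s^2}\sum_q\mathbf 1_{Q_q}|F_q|^2 .
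\]
Therefore $\fre_{\kappa_1}[Tu]\le(1+\eta)\sum_qJ_q$, where
\[
J_q=\int_{Q_q}\Bigl(\psi_q\bigl(|\nabla F_q|^2+\kappa^2|F_q|^2\bigr)+Ks^{-2}|F_q|^2\Bigr).
\]
If $\kappa^2s^2\ge K/\eta$, we take $w_q=0$ and get
\[
J_q\le\int_{Q_q}(\psi_q+\eta)\bigl(|\nabla u|^2+\kappa^2|u|^2\bigr).
\]
Otherwise $\kappa^2\psi_q+Ks^{-2}\le(K+K/\eta)s^{-2}$. We then apply Lemma~\ref{lem:approx},
rescaled to $Q_q$, to the real and imaginary part of each component of $f_q$. This yields $w_q$
with
\[
J_q\le\int_{Q_q}(\psi_q+\eta)|\nabla u|^2
+\frac{2\,C(d,\eta,K+K/\eta)}{s}\int_{\Sigma\cap Q_q}|u|^2\,d\sigma .
\]
In both cases summation over $q$ proves the claim.

\medskip\noindent{\bf Step IV.} By Steps I and III, the last term in \eqref{energy} is either
absent or at most $\eta\int_\Sigma\beta^{-1}|u|^2\,d\sigma$. Since $\gamma\ge1$, the relations
\eqref{jump}, \eqref{choice} and \eqref{hyp} give
$\beta^{-1}(|[v]|^2-\eta)\ge(1+\eta)\Lambda\alpha$ a.e. on $\Sigma\cap Z$. Together with
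\eqref{Tjump} and \eqref{trial}, applied to each component, this shows that
\[
\fra_{\delta',\beta}[Tu]+\kappa_1^2\|Tu\|^2
\le\Lambda\Bigl(\fre_\kappa[u]-(1+\eta)\int_\Sigma\alpha|u|^2\,d\sigma\Bigr)<0
\]
for all non-zero $u\in L^D$. Lemma~\ref{lem:count} yields $N_{\Hb}(-\infty,-\kappa_1^2)\ge k$, and
\eqref{counting} follows because $s\le\ell$.
\end{proof}

\subsection{Partitions of $\dR^2$ and $\dR^3$}
Let first $d=2$. A \emph{junction} is a point which belongs to the closures of at least three
domains. We denote the set of junctions by $\cV$ and their number by $\nu$. The \emph{odd girth}
$g\ge3$ of $\cP$ is the smallest odd length of a cycle of neighbouring domains, with $g=\infty$ if
there is no such cycle. Put
\[
\gamma_g=4\cos^2(\pi/2g),\qquad\text{so that}\qquad
3=\gamma_3<\gamma_5<\dots<\gamma_\infty=4 .
\]

\begin{lem}\label{lem:plane}
Let $\cP$ be a Lipschitz partition of $\dR^2$ into $n\ge2$ domains.
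\begin{itemize}
\item[\rm(i)] The number of junctions satisfies $\nu\le2n-4$.
\item[\rm(ii)] Let $O\subset\dR^2\setminus\cV$ be open and connected. If $O$ is simply connected,
it has a colouring with separation $4$. If $\pi_1(O)\cong\dZ$, it has a colouring with separation
$\gamma_g$. In both cases one can take $r=2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take any $\nu'\ge1$ junctions. Inside each domain connect those of them which lie on its
boundary by a tree. Contracting the trees into their domains gives a simple bipartite planar graph
with $n+\nu'$ vertices and at least $3\nu'$ edges. Euler's formula yields $3\nu'\le2(n+\nu')-4$.

(ii) Near a point of $\Sigma\setminus\cV$ the set $\Sigma$ is a Lipschitz graph with two different
domains on its two sides. So each component $e$ of $\Sigma\cap O$ is a curve, closed as a subset of
$O$, along which two fixed components of $O\setminus\Sigma$ meet. Regard these curves as the edges
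of a multigraph with the same vertices as $\cG(O)$. The number of crossings of $e$ modulo $2$
defines a homomorphism $H_1(O)\to\dZ_2$, and every cycle of the multigraph is realized by a loop
in $O$ which crosses exactly the edges of the cycle, once each. Hence there is no cycle if $O$ is
simply connected. If there were two different cycles, each would contain an edge not belonging to
the other, and $H_1(O)$ would map onto $\dZ_2^2$. So there is at most one cycle if
$\pi_1(O)\cong\dZ$.

If there is no odd cycle, two antipodal colours suffice. Otherwise the unique cycle gives a closed
walk of odd length through neighbouring domains of $\cP$, so its length is at least $g$. Such a
cycle, with trees attached to it, admits a graph homomorphism to the cycle of length $g$. We
colour the $j$-th vertex of the latter by $e^{i\pi j(g-1)/g}\in\dC=\dR^2$. Consecutive colours
have squared distance $\gamma_g$.
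\end{proof}

\begin{cor}\label{cor:plane}
Let $\cP$ be a Lipschitz partition of $\dR^2$ with odd girth $g$ and let $R=R(2,\eps)$. Assume
that $\beta\le b$ and that distinct junctions have distance at least $2Rb$. If
\[
\alpha\beta\le(1-\eps)\gamma_g\ \text{ where }\dist(x,\cV)<Rb,\qquad
\alpha\beta\le4(1-\eps)\ \text{ elsewhere on }\Sigma,
\]
then \eqref{ineq} holds for some unitary $U$. In particular, for every planar partition this is
the case if $\alpha\beta\le3(1-\eps)$ and $\|\beta\|_\infty$ is sufficiently small.
\end{cor}

\begin{proof}
An open disc of radius $\ell=Rb$ contains at most one junction. Apply Lemma~\ref{lem:plane} to the
disc with this point removed, and then Theorem~\ref{thm:main}.
\end{proof}

The four colour theorem \cite{AH}, which is used in \cite[Corollary 3.8]{BEL} for $d=2$, now
applies in one dimension higher.

\begin{cor}\label{cor:space}
Let $\cP$ be a Lipschitz partition of $\dR^3$ whose boundary is compact and contained in finitely
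many planes, and let $\eps\in(0,1)$. There exists $b>0$ such that \eqref{ineq} holds for some
unitary $U$ whenever $\beta\le b$ and $\alpha\beta\le\frac83(1-\eps)$.
\end{cor}

\begin{proof}
Each $y\in\Sigma$ is the centre of a ball $B_y$ which meets only those planes that pass through
$y$. In $B_y$ the partition is a cone over a map on the sphere. Hence $\cG(B_y)$ is planar,
$\chi(B_y)\le4$, and $\gamma(B_y)\ge8/3$ by \eqref{simplex}. By compactness there is $\ell>0$ such
that each ball $B(x,\ell)$, $x\in\Sigma$, lies in some $B_y$. Take $b=\ell/R(3,\eps)$.
\end{proof}

There are arbitrarily large families of pairwise neighbouring convex polyhedra in $\dR^3$
\cite{Ti}, so the chromatic number is unbounded in the class of Corollary~\ref{cor:space}.

\subsection{An example: symmetric star graphs with an odd number of leads}
The constant $4$ in Corollary~\ref{cor:plane} cannot be raised. Indeed, for two half-planes and
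constant strengths the spectra of $\Ha$ and $\Hb$ are $[-\alpha^2/4,\infty)$ and
$[-4/\beta^2,\infty)$, see \cite[Example 3.10]{BEL}. The next proposition, proved in the appendix,
shows that $\gamma_g$ cannot be raised either. The partition in it has odd girth $g$ and a single
junction. For $g=3$ it is the star graph of \cite[Section 3.4]{BEL}, where constant strengths were
considered.

\begin{prop}\label{prop:star}
Let $g\ge3$ be odd and let $\cP$ consist of $g$ congruent sectors with a common vertex. For all
$c>\gamma_g$, $b>0$ and $m\in\dN$ there are positive strengths with
$\alpha,\beta^{-1}\in L^\infty(\Sigma)$, $\alpha\beta=c$ and $\beta\le b$ such that
\[
\lambda_m(\Ha)<\lambda_1(\Hb).
\]
\end{prop}

\section{Eigenvalue inequalities for planar partitions}\label{sec4}

In this section $d=2$ and no smallness of $\beta$ is assumed.

\subsection{Arbitrary interaction strengths}

\begin{thm}\label{thm:plane}
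There is an absolute constant $C$ with the following property. Let $\cP$ be a Lipschitz partition
of $\dR^2$ into $n$ domains with $\nu$ junctions and odd girth $g$, and let $\eps\in(0,1)$. If
\[
\alpha\beta\le(1-\eps)\,4\cos^2(\pi/2g)\qquad\text{a.e. on }\Sigma,
\]
in particular if $\alpha\beta\le3(1-\eps)$, then
\[
\lambda_k(\Hb)\le\lambda_{k+m}(\Ha),\qquad k\in\dN,
\]
with an integer $0\le m\le C\nu\eps^{-2}\le2Cn\eps^{-2}$.
\end{thm}

\begin{proof}
If $\nu=0$, the whole plane has a colouring $v$ with separation $4$ by Lemma~\ref{lem:plane}, and
Step III below applies with $m=0$. Let $\nu\ge1$. All constants in this proof are absolute.

\medskip\noindent{\bf Step I.} We cover $\dR^2\setminus\cV$ by disjoint annuli and at most $C\nu$
squares. The argument is a variant of one known in computational geometry; cf. \cite{CK,G}. For a
non-empty set $S\subset\cV$ fix $a_S\in S$ and put
\[
A_S=\bigl\{x:\ 10\diam S<|x-a_S|<\tfrac1{10}\dist(S,\cV\setminus S)\bigr\},
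\]
where $\dist(S,\varnothing)=\infty$. Each $A_S$ is empty or an annulus, possibly with inner radius
$0$ or outer radius $\infty$, and it contains no junction. If $x\in A_S$ and $\rho=|x-a_S|$, then
the points of $S$ have distance between $0.9\rho$ and $1.1\rho$ from $x$, and the other junctions
have distance larger than $9\rho$. Thus $S=\cV\cap B(x,2\dist(x,\cV))$, which shows that the sets
$A_S$ are pairwise disjoint.

Take a Whitney decomposition of $\dR^2\setminus\cV$ \cite[VI.1]{St}. It consists of closed dyadic
squares $Q$ with $\diam Q\le\dist(Q,\cV)\le4\diam Q$, and the concentric open squares $Q^*$
enlarged by the factor $9/8$ avoid $\cV$ and have bounded overlap. Call $Q$ \emph{exceptional} if
it is not contained in any $A_S$. Let $Q$ be exceptional, let $h=\diam Q$, and let $a$ be a
junction nearest to $Q$. Then there is a junction $a'$ with
\begin{equation}\label{pair}
h/100\le|a-a'|\le100h .
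\end{equation}
Indeed, otherwise $S=\cV\cap B(a,h/100)$ would satisfy $\diam S<h/50$ and
$\dist(S,\cV\setminus S)>99h$, while $h\le|x-a_S|<6h$ for $x\in Q$. This would give
$Q\subset A_S$.

Enumerate the junctions so that, for $j\ge2$, the point $a_j$ has the largest possible distance
$\rho_j$ from $\{a_1,\dots,a_{j-1}\}$. For the pair in \eqref{pair} put $t=|a-a'|$, and let $i$ be
the first index such that all junctions have distance less than $t/4$ from $\{a_1,\dots,a_i\}$.
Then $\rho_j\ge t/4$ for $2\le j\le i$. There are $p,q\le i$ with $|a-a_p|<t/4$ and
$|a'-a_q|<t/4$, and $p\ne q$. For $j=\max\{p,q\}$ we obtain
\[
t/4\le\rho_j\le|a_p-a_q|<3t/2,\qquad|a_j-a|<5t/4 .
\]
Hence $\diam Q$ is comparable to $\rho_j$ and $\dist(a_j,Q)\le C\rho_j$. For each $j$ only a
bounded number of dyadic squares have these two properties. So the exceptional squares
$Q_1,\dots,Q_J$ satisfy $J\le C\nu$.

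\medskip\noindent{\bf Step II.} We glue the colourings. By Lemma~\ref{lem:plane} there are
colourings $v^0$ of $\bigcup_SA_S$ and $v^j$ of $Q_j^*$, $1\le j\le J$, with separation
$\gamma_g$. We let them take values in mutually orthogonal planes of $\dR^{2J+2}$. Choose real
functions $\vartheta_j\in C_0^\infty(Q_j^*)$ which equal $\pi/2$ near $Q_j$ and satisfy
$|\nabla\vartheta_j|\le C/\diam Q_j$, and put
\[
\zeta_0=\prod_{i=1}^J\cos\vartheta_i,\qquad
\zeta_j=\sin\vartheta_j\prod_{i<j}\cos\vartheta_i,\qquad
v=\sum_{j=0}^J\zeta_jv^j .
\]
Then $\sum_{j\ge0}\zeta_j^2=1$ and
$\sum_{j\ge0}|\nabla\zeta_j|^2\le\sum_{j\ge1}|\nabla\vartheta_j|^2$. The function $\zeta_0$
vanishes near the exceptional squares, and all other points of $\dR^2\setminus\cV$ lie in
$\bigcup_SA_S$. Therefore $v$ is smooth in each $\Omega_k$, extends continuously to
$\overline\Omega_k\setminus\cV$, and satisfies
\[
|v|=1,\qquad|[v]|^2\ge\gamma_g\ \text{ a.e. on }\Sigma,\qquad
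|\nabla v|^2\le C\sum_{j=1}^J(\diam Q_j)^{-2}\,\mathbf 1_{Q_j^*}.
\]
Divide each $Q_j^*$ into $N^2$ congruent squares. If $u\in H^1(\dR^2)$ has mean zero on each of
these $m=JN^2$ squares, then the Poincar\'e inequality and the bounded overlap of the $Q_j^*$ give
$\int|\nabla v|^2|u|^2\le CN^{-2}\|\nabla u\|^2$. We can thus choose $N\le C/\eps$ so that
\begin{equation}\label{small}
\int_{\dR^2}|\nabla v|^2|u|^2\le\frac{\eps^2}4\|\nabla u\|^2
\end{equation}
for all such $u$. In particular, $m\le C\nu\eps^{-2}$.

\medskip\noindent{\bf Step III.} If $\lambda_{k+m}(\Ha)=0$, there is nothing to prove. Otherwise
let $\lambda_{k+m}(\Ha)<-\kappa^2<0$. There is a subspace of $C_0^\infty(\dR^2)$ of dimension
$k+m$ on which $\fre_\kappa[u]<\int_\Sigma\alpha|u|^2\,d\sigma$ for $u\ne0$. It contains a
$k$-dimensional subspace $L$ on which \eqref{small} holds. For $u\in L^D$ put $Tu=\cl(v)u$. By
\eqref{clifford} we have $|Tu|=|u|$, $|\nabla Tu|\le|\nabla u|+|\nabla v||u|$ and
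$|[Tu]|^2\ge\gamma_g|u|^2$. Since $(1+\eps/2)^2\le(1-\eps)^{-1}$, it follows for $u\ne0$ that
\[
\fre_\kappa[Tu]\le\frac{\fre_\kappa[u]}{1-\eps}
<\int_\Sigma\frac{\alpha|u|^2}{1-\eps}\,d\sigma
\le\int_\Sigma\beta^{-1}|[Tu]|^2\,d\sigma .
\]
Lemma~\ref{lem:count} gives $\lambda_k(\Hb)<-\kappa^2$, and it remains to let $-\kappa^2$ decrease
to $\lambda_{k+m}(\Ha)$.
\end{proof}

By Proposition~\ref{prop:star}, for no odd $g$ can $4\cos^2(\pi/2g)$ be replaced by a larger
number, even if $m$ is allowed to depend on the partition in an arbitrary way. The next example
shows that the dependence of $m$ on $n$ is optimal as well.

\begin{example}\label{ex:periodic}
Fix $c\in(8/3,3)$. Divide the unit square into four pairwise neighbouring polygons of area $1/4$,
a central one and three around it. Let $w>0$. On each of the six interfaces $\Gamma$ put
$\alpha=w/\sigma(\Gamma)$ and $\beta=c/\alpha$, and on the sides of the square put
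$\alpha=\beta^{-1}=0$. Repeat this pattern periodically in $(0,N)^2$ and add the exterior domain,
so that $n=4N^2+1$.

The operator $\Hb$ is the orthogonal sum of the exterior Neumann Laplacian and $N^2$ copies of an
operator $h_w$ in the unit square. The operator $h_0$ has compact resolvent, and its kernel
consists of the functions $f$ with constant values $z_1,\dots,z_4$ on the polygons. For these
$\sum_{i<j}|z_i-z_j|^2\le4\sum_i|z_i|^2=16\|f\|^2$, with equality if $\sum_iz_i=0$. First order
perturbation theory gives $\lambda_1(h_w)=-16w/c+o(w)$ as $w\to0$. Since $16/c<6$, we can fix $w$
such that $\lambda_1(\Hb)=\lambda_1(h_w)>-6w$, for every $N$.

On the other hand, let $0\ne\phi\in C_0^\infty((0,1)^2)$ and $u=\phi(\cdot/l)$ with an integer
$l\le N$. Each unit square carries the total strength $\int\alpha\,d\sigma=6w$, so
$\fra_{\delta,\alpha}[u]/\|u\|^2\to-6w$ as $l\to\infty$. Fix $l$ such that this quotient is smaller
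than $\lambda_1(h_w)$. For $N=pl$ there are $p^2$ integer translates of $u$ with disjoint supports
in $(0,N)^2$, and hence
\[
\lambda_{p^2}(\Ha)<\lambda_1(\Hb),\qquad n=4l^2p^2+1 .
\]
Thus \eqref{shift} requires $m\ge p^2\ge n/(5l^2)$, where $l$ depends only on $c$.

The strict inequality persists if a small positive constant is added to $\beta^{-1}$. Since
\eqref{hyp} holds with $\eps=1-c/3$ for small $\ell$, the example also shows that in
Theorem~\ref{thm:main}\,(i) the assumption $\beta\le\ell/R$ cannot be weakened to boundedness of
$\beta$.
\end{example}

\subsection{Constant interaction strengths}
The strengths in Proposition~\ref{prop:star} are strongly peaked near the junction. For constant
strengths the threshold rises to $4$, which is optimal by the example of two half-planes. We
assume that for some $M\ge1$
\begin{equation}\label{ahlfors}
\sigma\bigl(\Sigma\cap B(x,r)\bigr)\le Mr,\qquad x\in\dR^2,\ r>0 .
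\end{equation}
This holds, for instance, whenever $\Sigma$ is compact.

\begin{thm}\label{thm:const}
Let $\cP$ be a Lipschitz partition of $\dR^2$ with $\nu$ junctions which satisfies
\eqref{ahlfors}, and let $\eps\in(0,1)$. There is an integer $0\le m\le C(\eps,M)\,\nu$ such that
\eqref{shift} holds for all constants $\alpha,\beta>0$ with $\alpha\beta\le4(1-\eps)$.
\end{thm}

\begin{proof}
Put $\ell=R(2,\eps/2)\beta$ and $Z=\bigcup_{a\in\cV}B(a,\ell)$. Let
$\widetilde\alpha=(1+\eps/2)\alpha$ on $\Sigma\setminus Z$ and $\widetilde\alpha=0$ on
$\Sigma\cap Z$. For $x\notin Z$ we have $\gamma(B(x,\ell))=4$ by Lemma~\ref{lem:plane}, and
$\widetilde\alpha\beta\le4(1-\eps/2)$. Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{tilde}
\lambda_k(\Hb)\le\lambda_k(-\Delta_{\delta,\widetilde\alpha}),\qquad k\in\dN .
\end{equation}

Condition \eqref{ahlfors} implies $\int_\Sigma|\phi|\,d\sigma\le CM\int_{\dR^2}|\nabla\phi|$ for
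$\phi\in C_0^\infty(\dR^2)$, with an absolute constant $C$; see \cite[Section 1.4]{M}. Let $u$
have mean zero on a closed square $Q$ of side $t$. Applying this inequality to the squared modulus
of an $H^1$-extension of $u|_Q$, and using the Poincar\'e inequality, we get
\[
\int_{\Sigma\cap Q}|u|^2\,d\sigma\le C'Mt\int_Q|\nabla u|^2
\]
with an absolute constant $C'$. Take a square grid with $t=\eps\beta/(8C'M)$. At most
$m=\nu\lceil2\ell/t+2\rceil^2$ of its squares meet $Z$, and $\ell/t$ depends only on $\eps$ and
$M$. If $u\in H^1(\dR^2)$ has mean zero on all these squares, then $(1+\eps/2)\alpha\le4/\beta$
yields
\[
\fra_{\delta,\widetilde\alpha}[u]
\le\|\nabla u\|^2-\Bigl(1+\frac\eps2\Bigr)\alpha\int_\Sigma|u|^2\,d\sigma
+\frac{4C'Mt}{\beta}\|\nabla u\|^2
=\Bigl(1+\frac\eps2\Bigr)\fra_{\delta,\alpha}[u].
\]
These functions form a subspace of codimension at most $m$, so the min-max principle gives
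$\lambda_k(-\Delta_{\delta,\widetilde\alpha})\le(1+\eps/2)\lambda_{k+m}(\Ha)\le\lambda_{k+m}(\Ha)$.
Together with \eqref{tilde} this proves the theorem.
\end{proof}

\section{Appendix: Symmetric star graphs with an odd number of leads}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
We use polar coordinates $(r,\varphi)$ and $t=-\log r$, so that
$\|\nabla f\|^2=\iint(|\partial_tf|^2+|\partial_\varphi f|^2)\,dt\,d\varphi$. Let $\theta=2\pi/g$
be the angle of the sectors. Since $c>\gamma_g$, we can fix $A,\eta>0$ with
\begin{equation}\label{A}
\frac{(1+\eta)A\gamma_g}{c\,\theta}\le\frac14<\frac A\theta .
\end{equation}
The function $a(r)=A/(r\log^2r)$ is decreasing on $(0,e^{-2}]$ and tends to $\infty$ as $r\to0$.
For $T>t_0\ge2$ and $r_0=e^{-t_0}$ define on each lead
\[
\alpha(r)=a\bigl(\min\{r_0,\max\{r,e^{-T}\}\}\bigr),\qquad\beta=c/\alpha .
\]
Then $\alpha\le a$ on $(0,r_0]$, and $\beta\le c/a(r_0)\le b$ if $t_0$ is large.

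\medskip\noindent{\bf Step I.} We show that $\Hb$ is bounded below uniformly in $T$. Let $h$ be a
function on the unit circle which is $H^1$ on each of the $g$ arcs, and let $h_j$ be its mean on
the $j$-th arc. The largest eigenvalue of the graph Laplacian of the cycle of length $g$ is
$2+2\cos(\pi/g)=\gamma_g$. Hence, with indices modulo $g$,
\[
\sum_j|h_j-h_{j+1}|^2\le\gamma_g\sum_j|h_j|^2\le\frac{\gamma_g}{\theta}\|h\|^2 .
\]
On the $j$-th arc we have $|h-h_j|\le\sqrt\theta\,\|h'\|$. So the jumps of $h$ at the endpoints
$\varphi_j$ of the arcs satisfy
\[
\sum_j|[h](\varphi_j)|^2\le(1+\eta)\frac{\gamma_g}{\theta}\|h\|^2+C_\eta\|h'\|^2 .
\]
Fix $t_0$ so large that also $AC_\eta\le c\,t_0^2$. If $f\in\dom\fra_{\delta',\beta}$ is supported
in the disc $r<r_0$, then \eqref{A} and Hardy's inequality in $t$ give
\[
\int_\Sigma\beta^{-1}|[f]|^2\,d\sigma
\le\frac Ac\int_{t_0}^\infty\sum_j|[f](t,\varphi_j)|^2\,\frac{dt}{t^2}
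\le\iint\Bigl(\frac{|f|^2}{4t^2}+|\partial_\varphi f|^2\Bigr)dt\,d\varphi
\le\|\nabla f\|^2 .
\]
Choose smooth radial functions with $\zeta_1^2+\zeta_2^2=1$ such that $\zeta_1$ is supported in
$r<r_0$ and $\zeta_2$ in $r>r_0/2$. For every $f\in\dom\fra_{\delta',\beta}$
\[
\fra_{\delta',\beta}[f]=\fra_{\delta',\beta}[\zeta_1f]+\fra_{\delta',\beta}[\zeta_2f]
-\int_{\dR^2}\bigl(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\bigr)|f|^2 .
\]
The first term is non-negative, and $\beta^{-1}\le a(r_0/2)/c$ on the support of $\zeta_2$.
Therefore $\lambda_1(\Hb)\ge-C_0$ with a constant $C_0$ independent of $T$.

\medskip\noindent{\bf Step II.} For a radial function $u=h(t)$ with $h\in C_0^\infty(t_0,T)$ we
have
\[
\fra_{\delta,\alpha}[u]=2\pi\int\Bigl(|h'|^2-\frac A\theta\,\frac{|h|^2}{t^2}\Bigr)dt,\qquad
\|u\|^2=2\pi\int|h|^2e^{-2t}\,dt .
\]
Since $A/\theta>1/4$ and the constant in Hardy's inequality is sharp, the first integral is
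negative for some $h\in C_0^\infty(0,\infty)$. It has the same value for
$h_\tau(t)=\sqrt\tau\,h(t/\tau)$, whereas the second integral for $h_\tau$ tends to zero as
$\tau\to\infty$. Hence there are $m$ functions $h_\tau$ with disjoint supports in $(t_0,\infty)$
whose Rayleigh quotients are smaller than $-C_0$, provided that $T$ lies beyond all these
supports. For such $T$ we conclude that $\lambda_m(\Ha)<-C_0\le\lambda_1(\Hb)$.
\end{proof}

\begin{thebibliography}{DCL}

\bibitem[A]{A} L. Ambrosio, \emph{A new proof of the SBV compactness theorem},
Calc. Var. Partial Differential Equations 3 (1995), 127--137.

\bibitem[AH]{AH} K. Appel and W. Haken, \emph{Every planar map is four colorable. I, II}
(Part II with J. Koch), Illinois J. Math. 21 (1977), 429--567.

\bibitem[BEL]{BEL} J. Behrndt, P. Exner and V. Lotoreichik, \emph{Schr\"odinger operators with
$\delta$- and $\delta'$-interactions on Lipschitz surfaces and chromatic numbers of associated
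partitions}, Rev. Math. Phys. 26 (2014), 1450015; arXiv:1307.0074.

\bibitem[BG]{BG} D. Bucur and A. Giacomini, \emph{A variational approach to the isoperimetric
inequality for the Robin eigenvalue problem}, Arch. Ration. Mech. Anal. 198 (2010), 927--961.

\bibitem[CK]{CK} P. B. Callahan and S. R. Kosaraju, \emph{A decomposition of multidimensional
point sets with applications to $k$-nearest-neighbors and $n$-body potential fields},
J. ACM 42 (1995), 67--90.

\bibitem[DCL]{DCL} E. De Giorgi, M. Carriero and A. Leaci, \emph{Existence theorem for a minimum
problem with free discontinuity set}, Arch. Ration. Mech. Anal. 108 (1989), 195--218.

\bibitem[EW]{EW} C. Elphick and P. Wocjan, \emph{Spectral lower bounds for the quantum chromatic
number of a graph}, arXiv:1805.08334.

\bibitem[E]{E} P. Exner, \emph{An optimization problem for $\delta'$ leaky stars},
arXiv:2610.15771.

\bibitem[ER]{ER} P. Exner and J. Rohleder, \emph{Generalized interactions supported on
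hypersurfaces}, J. Math. Phys. 57 (2016), 041507; arXiv:1511.06903.

\bibitem[G]{G} T. F. Gonzalez, \emph{Clustering to minimize the maximum intercluster distance},
Theoret. Comput. Sci. 38 (1985), 293--306.

\bibitem[KMS]{KMS} D. Karger, R. Motwani and M. Sudan, \emph{Approximate graph coloring by
semidefinite programming}, J. ACM 45 (1998), 246--265.

\bibitem[LR]{LR} V. Lotoreichik and J. Rohleder, \emph{An eigenvalue inequality for
Schr\"odinger operators with $\delta$ and $\delta'$-interactions supported on hypersurfaces},
arXiv:1407.5539.

\bibitem[M]{M} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential
Equations}, 2nd ed., Springer, 2011.

\bibitem[PV]{PV} K. Pankrashkin and M. Vogel, \emph{On Schr\"odinger operators with
$\delta'$-potentials supported on star graphs}, arXiv:2207.01617.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of
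Functions}, Princeton University Press, 1970.

\bibitem[Ti]{Ti} H. Tietze, \emph{\"Uber das Problem der Nachbargebiete im Raum},
Monatsh. Math. Phys. 16 (1905), 211--216.

\bibitem[T]{T} B. S. Tsirelson, \emph{Quantum analogues of the Bell inequalities. The case of two
spatially separated domains}, J. Soviet Math. 36 (1987), 557--570.

\end{thebibliography}

\end{document}
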